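\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{mathtools,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{observation}[lemma]{Observation}

\def\eps{\varepsilon}
\def\TTT{\mathcal T}
\def\PPP{\mathcal P}
\def\AAA{\mathcal A}
\def\MM{\mathbb M}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\ZZ{\mathbb Z}
\def\SW{\mathrm{SW}}
\def\NW{\mathrm{NW}}
\def\NE{\mathrm{NE}}
\def\SE{\mathrm{SE}}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\perm}{perm}

\title[A short proof of the dichotomy]{A short proof of the dichotomy for permutation classes with a finite specification}
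\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot determined the permuton limit of uniform permutations in a finitely specified family whose critical part is strongly connected. The limit is a deterministic $X$-shape if the critical equations are linear, and a biased Brownian separable permuton if they are not.

We give a short proof of both statements, with the same formulas for the parameters and with no aperiodicity assumption. It uses neither complex analysis nor limit theorems for random trees. We cut the permutation into blocks that fit together without constraint and prove a law of large numbers for these blocks. The linear case follows at once. The branching case becomes a birthday problem, which one involution solves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

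\subsection{Context and background}
The global shape of a large permutation is described by a \emph{permuton}, a probability measure on the unit square with uniform marginals \cite{HKMRS,Survey}. For uniform separable permutations the limiting permuton is random: it is the Brownian separable permuton \cite{Separable,Maazoun}. Biased versions of it are the limits of many substitution-closed classes \cite{Universal}.

A wider setting is that of families with a \emph{finite specification}, that is, a finite system of equations describing how their elements are built by substitution. Every class with finitely many simple permutations has one \cite{AA,BBPPR}. The limits of such families were found by Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{Dichotomy}. The purpose of this paper is to give a simpler proof of their result.

\subsection{Presentation of the results}
Call a family of the specification \emph{critical} if its growth rate is maximal. Suppose that the critical families all depend on one another, and that their equations converge a little beyond the critical point. Then there are two cases.
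\begin{itemize}
\item If no equation multiplies two critical families, the limit is an $X$-permuton (Theorem~\ref{thm:linear}).
\item Otherwise, the limit is a biased Brownian separable permuton (Theorem~\ref{thm:branching}).
\end{itemize}
These are the two main theorems of \cite{Dichotomy} (Theorems 3.3 and 3.6 there; we use the numbering of the arXiv version). We prove them in full, including the explicit parameters and the case of infinitely many simple permutations. The aperiodicity hypotheses of \cite{Dichotomy} are not needed.

\subsection{Relation with earlier work}
The proof in \cite{Dichotomy} is the only one we know. For each tree that $k$ marked entries can induce, it computes a generating series as a sum of products of series of blossoming trees. It then finds the singular expansion of each factor and applies a transfer theorem. This requires analytic continuation and explicit constants for both linear and nonlinear systems, in the latter case through a refinement of the Drmota--Lalley--Woods theorem. None of these steps appears here. For substitution-closed classes, a probabilistic proof was given by Borga, Bouvel, F\'eray and Stufler \cite{Decorated}, using a skeleton decomposition of conditioned Galton--Watson trees.

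Two of our ideas come from the study of random trees. The first is to keep only the vertices of one type in a multitype tree, as in Miermont \cite{Miermont}; see also Sportiello \cite{Sportiello} for a related decomposition in random generation. The work closest to ours in strategy is that of Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST}. They view the one-type tree as a mixture of trees with prescribed degrees, prove concentration estimates, and obtain a metric scaling limit from the theorem of Broutin and Marckert \cite{BM}. We make the same reduction, but we need no control on distances.

The second idea is the Foata--Fuchs coding of trees \cite{FF}, whose probabilistic uses are developed in \cite{ADMM,BR}. Lemma~\ref{lem:code} is a variant of it. Reading branch points from the first repetitions in a random word goes back to Aldous \cite{Aldous} and to Camarri and Pitman \cite{CP}. Our contribution is to show that these tools give the whole dichotomy, with an exchange argument (Section~\ref{ssec:exchange}) that yields the shape and the signs of the induced tree together.

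\subsection{Proof tools}
Besides Markov's inequality and Stirling's formula, we quote two results. One is the general criterion for permuton convergence, Theorem~\ref{thm:criterion} below. The other is the Perron--Frobenius theorem \cite[Chapter~1]{Seneta}: the spectral radius of an irreducible nonnegative matrix is an eigenvalue, it has positive left and right eigenvectors that are unique up to scaling, and every proper principal submatrix has a strictly smaller spectral radius. No result of \cite{Dichotomy} is used.

\subsection{Outline of the paper}
Sections~\ref{sec:framework} and~\ref{sec:results} contain the definitions and statements. Section~\ref{sec:toolbox} is common to the two cases, which are concluded in Sections~\ref{sec:linear} and~\ref{sec:branching}. Appendix~\ref{sec:walk} proves an elementary estimate on random walks.

\section{The framework}\label{sec:framework}

\subsection{Patterns, substitution and templates}
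We identify a permutation $\sigma$ with the set of points $(l,\sigma(l))$, called its \emph{entries}. Any $k$ points with distinct abscissas and distinct ordinates form a \emph{pattern}, the permutation of size $k$ whose entries have the same relative positions. The \emph{substitution} $\pi[\theta_1,\dots,\theta_m]$ replaces the $l$-th entry of $\pi$ by a small copy of $\theta_l$, for each $l$.

A \emph{template} is a permutation in which each entry is declared to be an \emph{atom} or a \emph{slot}. We write $a(P)$ and $s(P)$ for the numbers of atoms and slots of $P$, and $|P|=a(P)+s(P)$. We say that $P$ \emph{owns} its slots.

A \emph{tree of templates} is a finite tree obtained from a root template by putting templates in some of its slots, then in some of their slots, and so on. The slots left empty are \emph{open}. Performing the substitutions turns such a tree $t$ into a single template. If no slot is open, the result is a permutation, denoted by $\perm(t)$.

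\begin{observation}\label{obs:separate}
Take two entries of the resulting template. The paths from the root to them separate at some template of $t$, where they use two different entries. By the definition of substitution, the two pairs of entries have the same relative position.
\end{observation}

We need two statistics of templates.
\begin{itemize}
\item If $P$ has exactly one slot, each atom has a \emph{direction} $c\in\{\SW,\NW,\NE,\SE\}$, the quadrant in which it lies as seen from the slot. Let $a_c(P)$ be the number of atoms of direction $c$. If $s(P)\ne1$, set $a_c(P)=0$.
\item A \emph{fork} is an unordered pair of slots with the same owner. Its \emph{sign} is $+$ if they form the pattern $12$, and $-$ otherwise. Let $q_\pm(P)$ be the number of forks of $P$ of each sign.
\end{itemize}

\subsection{Specifications and critical families}
Let $\TTT_0,\dots,\TTT_d$ be nonempty families of permutations, not all finite. A \emph{tree-specification} is a system
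\begin{equation}\label{eq:spec}
\TTT_i=\eps_i\{1\}\ \uplus\ \biguplus_\pi\ \biguplus_{(k_1,\dots,k_{|\pi|})\in K^i_\pi}\pi[\TTT_{k_1},\dots,\TTT_{k_{|\pi|}}]\qquad(0\le i\le d),
\end{equation}
where $\eps_i\in\{0,1\}$ and $K_\pi^i\subseteq\{0,\dots,d\}^{|\pi|}$. In \cite{Dichotomy}, $\pi$ ranges over $12$, $21$ and the simple permutations, and \eqref{eq:spec} describes the standard substitution trees of the elements of $\TTT_i$. We only use that $|\pi|\ge2$ and that the right-hand side produces each element of $\TTT_i$ exactly once.

Let $T_i(z)$ be the generating series of $\TTT_i$, and let $\rho\le1$ be the smallest of their radii of convergence. The index $i$ is \emph{critical} if $T_i$ has radius $\rho$. Let $I^\star$ be the set of critical indices, also called \emph{types}, and let $\mathbf T=(T_i)_{i\in I^\star}$.

\begin{hypothesis}[SC]
The graph on $I^\star$ with an edge $j\to i$ whenever $\TTT_j$ appears in the equation of $\TTT_i$ is strongly connected.
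\end{hypothesis}

Fix $i\in I^\star$. In each term of the equation of $\TTT_i$, replace the noncritical families by their elements in all possible ways, and replace each critical family $\TTT_j$ by a slot \emph{of type $j$}. This gives a collection $\PPP_i$ of templates, the \emph{pieces of type $i$}. It includes a single atom if $\eps_i=1$, and every other piece has at least two entries. Each element of $\TTT_i$ is obtained exactly once by filling the slots of a piece of $\PPP_i$ with elements of the corresponding families. Hence
\[
\mathbf T(z)=\bm\Phi(z,\mathbf T(z)),\qquad\text{where}\quad
\Phi_i(z,\mathbf y)=\sum_{P\in\PPP_i}z^{a(P)}\prod_{x\text{ slot of }P}y_{\mathrm{type}(x)} .
\]

\subsection{Essentially linear and essentially branching specifications}
The specification is \emph{essentially linear} if every piece has at most one slot, and \emph{essentially branching} otherwise. Each case has its own convergence hypothesis.

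\begin{hypothesis}[RC, linear case]
The coefficients of the affine map $\mathbf y\mapsto\bm\Phi(z,\mathbf y)$ are series in $z$ with radius of convergence larger than $\rho$.
\end{hypothesis}

\begin{hypothesis}[AR, branching case]
The series $\bm\Phi$ is analytic around $(\rho,\mathbf T(\rho))$, that is, this point lies in the interior of its domain of convergence.
\end{hypothesis}

Set $\bm\tau=(1,\dots,1)$ in the linear case and $\bm\tau=\mathbf T(\rho)$ in the branching case. In both cases let
\[
\MM=(M_{ij})_{i,j\in I^\star},\qquad M_{ij}=\frac{\partial\Phi_i}{\partial y_j}(\rho,\bm\tau).
\]
We shall see in Lemma~\ref{lem:perron} that $\MM$ is irreducible with spectral radius $1$. Let $\mathbf u$ and $\mathbf v$ be positive left and right eigenvectors of $\MM$ for the eigenvalue $1$.

\section{The results}\label{sec:results}

\subsection{Permutons and limits of permutations}
For $\sigma$ of size $n$, the permuton $\mu_\sigma$ has density $n\mathbf 1_{\sigma(\lceil nx\rceil)=\lceil ny\rceil}$. Permutons carry the topology of weak convergence. For a possibly random permuton $\bm\mu$, let $\Perm_k(\bm\mu)$ be the pattern of $k$ points that are, given $\bm\mu$, independent with law $\bm\mu$.

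\begin{theorem}[{\cite[Theorem 2.5]{Universal}}]\label{thm:criterion}
Let $\bm\sigma_n$ be a random permutation of size $n$. Suppose that, for every $k$, the pattern of a uniform $k$-element set of entries of $\bm\sigma_n$ converges in distribution to $\Perm_k(\bm\mu)$. Then $\mu_{\bm\sigma_n}$ converges in distribution to $\bm\mu$.
\end{theorem}

The criterion also applies along any infinite set of sizes, since one can take $\bm\sigma_n=\Perm_n(\bm\mu)$ for the missing ones. Below, $\bm\sigma_n$ is uniform among the elements of size $n$ of a family, and $n\to\infty$ through the \emph{admissible} sizes, those for which there is such an element.

\subsection{The result in the essentially linear case}
Let $z_\SW=(0,0)$, $z_\NW=(0,1)$, $z_\NE=(1,1)$ and $z_\SE=(1,0)$.

\begin{definition}
Let $\mathbf p=(p_c)$ be a probability distribution on the four directions, and set $(\alpha,\beta)=(p_\SW+p_\NW,\,p_\SW+p_\SE)$. The \emph{$X$-permuton} $\mu^X_{\mathbf p}$ spreads the mass $p_c$ uniformly on the segment from $z_c$ to $(\alpha,\beta)$, for each $c$.
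\end{definition}

Let $D^c_{ij}$ be the sum of $a_c(P)\rho^{a(P)-1}$ over the pieces $P\in\PPP_i$ having a slot of type $j$.

\begin{theorem}[The essentially linear case]\label{thm:linear}
Consider an essentially linear tree-specification satisfying (SC) and (RC). Let $\bm\sigma_n$ be uniform of size $n$ in any critical family. Then $\mu_{\bm\sigma_n}$ converges in distribution to $\mu^X_{\mathbf p}$, where
\begin{equation}\label{eq:plinear}
p_c\quad\text{is proportional to}\quad\sum_{i,j\in I^\star}u_i\,D^c_{ij}\,v_j .
\end{equation}
\end{theorem}

This is the formula of \cite[Section 5.4]{Dichotomy}, where $\SW$, $\NW$, $\NE$, $\SE$ are written $(\mathrm{left},+)$, $(\mathrm{left},-)$, $(\mathrm{right},+)$, $(\mathrm{right},-)$.

\subsection{The result in the essentially branching case}
We view a plane binary tree with signs on its internal nodes as a tree of templates. A leaf is a single atom. A node with sign $+$ or $-$ is the template $12$ or $21$, with two slots.

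\begin{definition}[\cite{Universal,Maazoun}]
Let $\bm t_k$ be a uniform plane binary tree with $k$ leaves, whose internal nodes carry independent signs, equal to $+$ with probability $p_+$. The \emph{Brownian separable permuton} $\bm\mu^{p_+}$ is the random permuton such that $\Perm_k(\bm\mu^{p_+})$ has the law of $\perm(\bm t_k)$ for every $k$.
\end{definition}

For a sign $\eps$, let
\[
E^\eps_{ijj'}=\sum_{(P,F)}\rho^{a(P)}\prod_{x\text{ slot of }P,\ x\notin F}\tau_{\mathrm{type}(x)},
\]
where $P\in\PPP_i$ and $F$ is a fork of $P$ of sign $\eps$, with left slot of type $j$ and right slot of type $j'$.

\begin{theorem}[The essentially branching case]\label{thm:branching}
Consider an essentially branching tree-specification satisfying (SC) and (AR). Let $\bm\sigma_n$ be uniform of size $n$ in any critical family. Then $\mu_{\bm\sigma_n}$ converges in distribution to $\bm\mu^{p_+}$, where $p_++p_-=1$ and
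\begin{equation}\label{eq:pbranching}
p_\eps\quad\text{is proportional to}\quad\sum_{i,j,j'\in I^\star}u_i\,E^\eps_{ijj'}\,v_j\,v_{j'} .
\end{equation}
\end{theorem}

This is the formula of \cite[Section 6.3]{Dichotomy}. Neither \eqref{eq:plinear} nor \eqref{eq:pbranching} depends on the chosen family or on the scaling of $\mathbf u$ and $\mathbf v$.

\subsection{Outline of the proof}
We cut $\bm\sigma_n$ at every slot having the type of its root. This produces \emph{blocks}, and any block can be put in any slot. So, given its collection of blocks, $\bm\sigma_n$ is a uniform way of assembling them. The collection has the statistics of an i.i.d.\ sample (Proposition~\ref{prop:lln}), and an assembly is coded by an ordering of the slots (Lemma~\ref{lem:code}).

In the linear case the blocks form a chain in uniform order, and the pattern of $k$ atoms is read from their directions. In the branching case it is read from the first $k-1$ forks completed in the code. We show that these forks can be exchanged with independent uniform ones.

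\section{Tree toolbox}\label{sec:toolbox}

In this section the hypotheses of Theorem~\ref{thm:linear} or of Theorem~\ref{thm:branching} are in force. Inequalities between vectors are coordinatewise.

\subsection{Cutting at one type}
Let $J\subseteq I^\star$. A \emph{$J$-tree} is a tree of pieces in which each slot of type $j\in J$ holds a piece of type $j$, and all other slots are open. Its type is that of its root. By induction on the size, the $I^\star$-trees of type $i$ are in bijection with $\TTT_i$. Write $\MM_J$ for the principal submatrix of $\MM$ indexed by $J$.

\begin{lemma}\label{lem:beyond}
Suppose that $J$ is empty or that $\MM_J$ has spectral radius less than $1$. Then there are $z>\rho$ and $\mathbf y>\bm\tau$ for which the $J$-trees have finite total weight, when each atom contributes a factor $z$ and each open slot of type $j$ a factor $y_j$.
\end{lemma}

\begin{proof}
Define $\mathbf h>0$ by $h_i=1$ for $i\notin J$ and $\mathbf h_J=K\sum_{m\ge0}\MM_J^m\mathbf 1$. For $K$ large and $j\in J$,
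\[
(\MM\mathbf h)_j=h_j-K+\sum_{i\notin J}M_{ji}<h_j .
\]
Let $\delta>0$ be small. In the linear case take $\mathbf y=\mathbf h/\delta$, so that $\bm\Phi(\rho,\mathbf y)=\MM\mathbf h/\delta+O(1)$. In the branching case take $\mathbf y=\bm\tau+\delta\mathbf h$, so that $\bm\Phi(\rho,\mathbf y)=\bm\tau+\delta\MM\mathbf h+O(\delta^2)$. In both cases $\mathbf y>\bm\tau$, the series $\bm\Phi$ converges near $(\rho,\mathbf y)$, and $\Phi_j(\rho,\mathbf y)<y_j$ for $j\in J$.

By continuity, $\Phi_j(z,\mathbf y)\le y_j$ for all $j\in J$ and some $z>\rho$ at which $\bm\Phi(z,\mathbf y)$ is finite. By induction on $m$, the $J$-trees of type $i$ and height at most $m$ then have total weight at most $\Phi_i(z,\mathbf y)$.
\end{proof}

\begin{lemma}\label{lem:perron}
We have $\rho>0$, and $\MM$ is irreducible with spectral radius $1$.
\end{lemma}

\begin{proof}
The spectral radius is at least $1$. Otherwise Lemma~\ref{lem:beyond} with $J=I^\star$ would make the critical series converge beyond $\rho$. A piece with a slot has another entry, so $\rho=0$ would give $\MM=0$. Hence $\rho>0$ and $\bm\tau>0$, and $\MM$ is irreducible by (SC).

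For $0<z<\rho$, differentiating $\mathbf T=\bm\Phi(z,\mathbf T)$ gives $\partial_{\mathbf y}\bm\Phi(z,\mathbf T(z))\,\mathbf T'(z)\le\mathbf T'(z)$. Since $\mathbf T'(z)>0$, the matrix $\partial_{\mathbf y}\bm\Phi(z,\mathbf T(z))$ has spectral radius at most $1$. It tends to $\MM$ as $z\uparrow\rho$.
\end{proof}

From now on, $o\in I^\star$ is the type of the family containing $\bm\sigma_n$. We put $J=I^\star\setminus\{o\}$ and $\tau=\tau_o$, and we scale the eigenvectors so that $u_o=v_o=1$.

\begin{definition}
A \emph{block} is a $J$-tree of type $o$. We regard it as a template whose slots are its open slots. The \emph{weight} of a block $b$ is $w(b)=\rho^{a(b)}\tau^{s(b)-1}$.
\end{definition}

Cutting at all slots of type $o$ gives a bijection between $\TTT_o$ and the trees of blocks with no open slot. These trees are subject to no constraint. In the linear case every block has at most one slot.

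\begin{proposition}\label{prop:weights}
We have $\sum_bw(b)|b|^r<\infty$ for every $r$. Moreover, $w$ is the law of a random block $B$ in the branching case, and so is its restriction to blocks with one slot in the linear case. This block satisfies $\EE\,s(B)=1$ and
\begin{align*}
\EE\,a_c(B)&=\rho\sum_{i,j}u_iD^c_{ij}v_j&&\text{in the linear case},\\
\EE\,q_\eps(B)&=\tau\sum_{i,j,j'}u_iE^\eps_{ijj'}v_jv_{j'}&&\text{in the branching case}.
\end{align*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perron} and the Perron--Frobenius theorem, Lemma~\ref{lem:beyond} applies to $J$. Thus $\sum_bw(b)\theta^{|b|}<\infty$ for some $\theta>1$, which gives the first claim.

Give each atom a factor $\rho$ and each open slot a factor $\tau$. In the branching case, the $J$-trees of type $l$ have total weight $\tau_l$, because filling their open slots with elements of $\TTT_o$ produces each element of $\TTT_l$ once. For $l=o$ this says that $\sum_bw(b)=1$.

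A \emph{step} from $i$ to $j$ is a piece of type $i$ with a distinguished slot of type $j$, whose other slots are completed as in a block. The distinguished slot has no weight. Any other slot of type $l$ contributes $\tau_l$ in total, and in the linear case there is no other slot. So the steps from $i$ to $j$ have total weight $M_{ij}$. The eigenvector equations, restricted to $J$, give
\[
\mathbf u_J=\MM_{oJ}\sum_{m\ge0}\MM_J^m,\qquad\mathbf v_J=\sum_{m\ge0}\MM_J^m\,\MM_{Jo}.
\]
Thus $u_i$ is the total weight of the chains of steps from $o$ to $i$ that never return to $o$, and $v_j$ is that of the chains from $j$ stopped on reaching $o$. For $i=o$ or $j=o$, only the empty chain is counted.

A block with a distinguished slot consists of a step from $o$ to some $j$, followed by a chain counted by $v_j$. Hence $\sum_bs(b)w(b)=(\MM\mathbf v)_o=1$. This shows that $B$ is well defined in the linear case, and that $\EE\,s(B)=1$ in both cases.

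Finally, take a block with a distinguished fork, and cut it at the piece where the paths to the two slots separate. We get a chain counted by $u_i$, a completed piece counted by $E^\eps_{ijj'}$, and two chains counted by $v_j$ and $v_{j'}$. The sign is preserved by Observation~\ref{obs:separate}, and $w$ has one extra factor $\tau$. This gives $\EE\,q_\eps(B)$. Cutting a one-slot block at the piece containing a distinguished atom gives $\EE\,a_c(B)$ in the same way.
\end{proof}

In particular $\EE\,a(B)>0$, and in the branching case $\PP(s(B)\ge2)>0$. The parameters \eqref{eq:plinear} and \eqref{eq:pbranching} become
\begin{equation}\label{eq:parameters}
p_c=\frac{\EE\,a_c(B)}{\EE\,a(B)},\qquad p_\eps=\frac{\EE\,q_\eps(B)}{\EE\,q_+(B)+\EE\,q_-(B)} .
\end{equation}

\subsection{Coding assemblies by words}
Take $N+1$ distinguishable templates that own $N$ slots in total. An \emph{assembly} is a tree of templates using each of them once. Fix a total order on the templates. For each template in turn, write down the slots on the path from the root to it that have not yet been written, starting from the root. The resulting word is the \emph{code} of the assembly.

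\begin{lemma}\label{lem:code}
The code is a bijection from the assemblies to the $N!$ orderings of the slots.
\end{lemma}

\begin{proof}
Let $x_1\dots x_N$ be an ordering, and let $x_0$ be an extra slot that will hold the root. At any time, call \emph{target} the first template not yet placed. Decode as follows:
\begin{quote}
for $r=0,\dots,N$, put in $x_r$ the owner of $x_{r+1}$ if $r<N$ and this owner is not yet placed; otherwise put the target in $x_r$.
\end{quote}
Each step places a new template, and for $r\ge1$ the owner of $x_r$ is placed before step $r$. So the outcome is an assembly. Cut $x_0\dots x_N$ after each step that places the target. Within a segment, each letter after the first is owned by the template put in the previous letter. So each segment is the path from the part already built to the target, and the outcome has code $x_1\dots x_N$.

Conversely, decoding the code of an assembly rebuilds it path by path. Inside a path, $x_r$ holds the owner of $x_{r+1}$, which is new. At the end of a path, $x_r$ holds the target, and $x_{r+1}$, if it exists, is owned by the target or by a template already placed. In each case the rule makes the right choice.
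\end{proof}

\subsection{A law of large numbers for the blocks}

\begin{proposition}\label{prop:lln}
Let $f$ be a real function on blocks, bounded by a polynomial in $|b|$. Summing over the blocks of $\bm\sigma_n$ with multiplicity, we have
\[
\frac1n\sum_{b\in\bm\sigma_n}f(b)\longrightarrow\frac{\EE f(B)}{\EE\,a(B)}\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
Since $\sum_{b\in\bm\sigma_n}a(b)=n$, we may subtract a multiple of $a$ from $f$ and assume that $\EE f(B)=0$. Let $B_1,B_2,\dots$ be independent copies of $B$, and let $S_N=\sum_{l\le N}(s(B_l)-1,\,a(B_l))$. This walk has mean step $(0,\EE\,a(B))$.

\emph{An exact formula.} Let $\AAA$ be the set of elements of $\TTT_o$ of size $n$ whose multiset of blocks satisfies some condition. Let $\AAA^\bullet$ be the set of these elements with one slotless block distinguished. Then $|\AAA|\le|\AAA^\bullet|\le n|\AAA|$.

Fix the distinguished block $L$ and the multiset of the $N$ other blocks, with multiplicities $N_b$ and with $N$ slots in total. By Lemma~\ref{lem:code}, there are $N!/\prod_bN_b!$ corresponding pointed trees. This is also the number of sequences listing the multiset, and $(B_1,\dots,B_N)$ equals each of them with probability $\prod_bw(b)^{N_b}=\rho^{n-a(L)}$. (In the linear case, all $N$ blocks have one slot.) Therefore
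\begin{equation}\label{eq:exact}
\rho^n|\AAA^\bullet|=\sum_{L}\rho^{a(L)}\sum_{N\ge0}\PP\big(S_N=(0,n-a(L)),\ \{L,B_1,\dots,B_N\}\text{ satisfies the condition}\big),
\end{equation}
where $L$ runs over the slotless blocks. Only $N<2n$ contributes, since every block other than a single atom has at least two entries.

\emph{A lower bound.} Impose no condition. Let $\Lambda$ be the subgroup of $\ZZ^2$ generated by the possible steps of the walk, and write $\{m:(0,m)\in\Lambda\}=g\ZZ$. We have $g\ge1$, because the mean step lies in the linear span of $\Lambda$. If $n$ is admissible, some term of \eqref{eq:exact} is positive, so $n\equiv a(L)\pmod g$ for some $L$. There are finitely many residues, so $L$ can be taken in a fixed finite set. Lemma~\ref{lem:walk}, applied to the sum over $N$ for this $L$, gives a constant $C$ such that
\begin{equation}\label{eq:lower}
\rho^n\,[z^n]T_o(z)\ge n^{-C}\qquad\text{for all large admissible }n.
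\end{equation}

\emph{An upper bound.} Now impose $|\sum_bf(b)|>2\delta n$, where $\delta>0$. Then $|f(L)|>\delta n$ or $|\sum_{l\le N}f(B_l)|>\delta n$. For every integer $r\ge1$, Markov's inequality and \eqref{eq:exact} give
\[
\rho^n|\AAA|\le(\delta n)^{-2r}\sum_L\rho^{a(L)}\sum_{N<2n}\bigg(f(L)^{2r}+\EE\Big[\Big(\sum_{l\le N}f(B_l)\Big)^{2r}\Big]\bigg)=O(n^{1-r}).
\]
Indeed, all moments are finite by Proposition~\ref{prop:weights}. The expectation is $O(N^r)$, because in its expansion only the terms in which no index appears exactly once survive. Dividing by \eqref{eq:lower} and taking $r>C+1$ ends the proof.
\end{proof}

\begin{remark}
In the branching case, $(-1,a(L))\in\Lambda$ for every slotless $L$, so all admissible sizes are congruent modulo $g$. If $T_o$ is aperiodic, as it is under the hypotheses of \cite{Dichotomy}, then $g=1$, and the proof of \eqref{eq:lower} shows that all large sizes are admissible. In the linear case, an aperiodic noncritical series does not guarantee this. For example, $\TTT_0=21[\{1\},\{1,21\}]\uplus12[\{321\},\TTT_0]$ has no element of size $1$ modulo $3$. There, any statement must be read along admissible sizes.
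\end{remark}

\subsection{Conditioning on the blocks}\label{ssec:condition}
Condition on the multiset of blocks of $\bm\sigma_n$, and make its members distinguishable. Every tree with this multiset comes from the same number of assemblies, so $\bm\sigma_n$ is the permutation of a uniform assembly.

We apply Proposition~\ref{prop:lln} to the finitely many functions $s$, $|b|^4$, $a_c$, $q_\pm$ and $\mathbf 1_{s\ge2}$. With probability tending to $1$, the corresponding averages are within $\delta_n$ of their limits, for some $\delta_n\to0$. It is therefore enough to treat a \emph{deterministic} sequence of collections, with $N+1$ blocks and $n$ atoms, along which these averages converge. From now on, sums over $b$ run over this collection. In particular
\begin{equation}\label{eq:moments}
N=\Theta(n),\qquad\sum_b|b|^4=O(n).
\end{equation}

Fix $k\ge2$. Choose $k$ independent uniform atoms, the \emph{marks}, independently of the assembly. Two of them lie in the same block with probability $O(\sum_ba(b)^2/n^2)=O(1/n)$. When distinct, they form a uniform $k$-element set of entries of $\bm\sigma_n$. By Theorem~\ref{thm:criterion}, it remains to find the limit law of their pattern.

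\section{The essentially linear case}\label{sec:linear}

For directions $c_1,\dots,c_k$, let $\pi(c_1,\dots,c_k)$ be the pattern of $k$ points such that the $l$-th lies in direction $c_l$ from all the later ones. These conditions fix the relative position of every pair.

\subsection{Permutations induced by the $X$-permuton}

\begin{lemma}\label{lem:X}
If $c_1,\dots,c_k$ are independent with law $\mathbf p$, then $\pi(c_1,\dots,c_k)$ has the law of $\Perm_k(\mu^X_{\mathbf p})$.
\end{lemma}

\begin{proof}
A sample from $\mu^X_{\mathbf p}$, listed in a suitable order, is $(1-U_l)z_{c_l}+U_l(\alpha,\beta)$ for $1\le l\le k$. Here $U_1<\dots<U_k$ are sorted uniform variables on $(0,1)$, and the $c_l$ are i.i.d.\ with law $\mathbf p$ and independent of them.

Let $l<l'$. If $c_l$ is $\SW$ or $\NW$, then $\alpha>0$ almost surely. The $l$-th point has abscissa $U_l\alpha$, and the $l'$-th has abscissa at least $U_{l'}\alpha$. So the $l$-th point is to the west of the $l'$-th. The same argument applies to the east, south and north.
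\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:linear}}
An assembly is a chain: the $N$ one-slot blocks in uniform random order, followed by the slotless block. A mark has direction $c$ in its block with probability $\frac1n\sum_ba_c(b)$, which tends to $p_c$ by \eqref{eq:parameters}. These limits sum to $1$. So, with probability tending to $1$, the marks lie in distinct one-slot blocks, and their directions are asymptotically i.i.d.\ with law $\mathbf p$.

The order of these blocks in the chain is uniform and independent of the marks. Hence the directions $c_1,\dots,c_k$, listed from the root, are still asymptotically i.i.d.\ with law $\mathbf p$. By Observation~\ref{obs:separate}, the marks form the pattern $\pi(c_1,\dots,c_k)$. Lemma~\ref{lem:X} and Theorem~\ref{thm:criterion} conclude the proof.\qed

\section{The essentially branching case}\label{sec:branching}

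In this case the collection has $\Theta(n)$ blocks with at least two slots, and $\Theta(n)$ forks. By \eqref{eq:parameters}, the proportion of forks with sign $+$ tends to $p_+$.

\subsection{Words of forks}
Let $\Omega$ be the set of words of length $2k-2$ that list, in any order, the slots of $k-1$ forks with distinct owners. For $\omega\in\Omega$, consider $k$ single atoms, which come first in the order, and the $k-1$ forks of $\omega$, viewed as two-slot templates $12$ or $21$. Let $t(\omega)$ be their assembly with code $\omega$. It is a signed binary tree with $k$ leaves.

\begin{lemma}\label{lem:uniform}
If $\omega$ is uniform in $\Omega$, then $t(\omega)$ converges in distribution to $\bm t_k$.
\end{lemma}

\begin{proof}
Draw $k-1$ independent uniform forks. Their signs are i.i.d., equal to $+$ with probability $p_++o(1)$. By \eqref{eq:moments}, their owners are distinct with probability $1-O(1/n)$. Conditionally on this event, shuffling their slots gives a uniform $\omega\in\Omega$.

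Given the forks, $t(\omega)$ is a uniform assembly by Lemma~\ref{lem:code}. Each plane binary tree with $k$ leaves carries $k!\,(k-1)!$ assemblies, one for each way to place the atoms on its leaves and the forks on its internal nodes. So the shape is uniform, and the forks are placed on it uniformly at random.
\end{proof}

\subsection{The first repetitions of the code}
Order the blocks starting with those containing the marks, taken in the order of the marks. Let $W$ be the code of the assembly. Given the marks, $W$ is a uniform ordering of the $N$ slots, so it is independent of them. Let $\omega$ be uniform in $\Omega$ and independent of the marks and of $W$. The $k$ marked blocks and the $k-1$ owners of the forks of $\omega$ are called \emph{special}.

A letter of $W$ is a \emph{repeat} if its owner also owns an earlier letter. Let $H$ be the shortest prefix of $W$ containing $k-1$ repeats. Let $G$ be the event that
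\begin{itemize}
\item the $2k-1$ special blocks are distinct;
\item $H$ exists, no special block owns a letter of $H$, and no block owns three.
\end{itemize}

\begin{lemma}\label{lem:good}
The probability of $G$ tends to $1$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n^{3/5}\rfloor$, and call the first $m$ letters of $W$ \emph{early}. Choose one fork in each block with at least two slots, and let $Z$ count the chosen forks whose two slots are early. Then $\EE Z=\Theta(m^2/n)\to\infty$. The events counted by $Z$ are pairwise negatively correlated, since
\[
\frac{(m-2)(m-3)}{(N-2)(N-3)}\le\frac{m(m-1)}{N(N-1)} .
\]
So $\operatorname{Var}Z\le\EE Z$, and $Z\ge k-1$ with probability tending to $1$. In that case $H$ exists and all its letters are early.

As in the proof of Lemma~\ref{lem:uniform}, up to an error $O(1/n)$ in total variation we may treat the special blocks as independent. Each equals a given $b$ with probability $O(|b|^2/n)$. By \eqref{eq:moments} and the union bound:
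\begin{itemize}
\item two special blocks coincide with probability $O(\sum_b|b|^4/n^2)=O(1/n)$;
\item a special block owns an early letter with probability $O\big(\frac mN\sum_b|b|^3/n\big)=O(n^{-2/5})$;
\item some block owns three early letters with probability $O\big((\frac mN)^3\sum_b|b|^3\big)=O(n^{-1/5})$.\qedhere
\end{itemize}
\end{proof}

On $G$, exactly $k-1$ blocks own two letters of $H$. These $2k-2$ letters form a subword $\omega'\in\Omega$ of $H$.

\begin{lemma}\label{lem:pattern}
On $G$, the marks form the pattern $\perm(t(\omega'))$.
\end{lemma}

\begin{proof}
Decode $W$ as in Lemma~\ref{lem:code}. The marked blocks own no letter of $H$. So, for $l<k$, the $l$-th marked block is put in the letter preceding the $l$-th repeat, and this repeat begins the path to the next marked block. That path leaves the union of the previous ones at the owner of the repeat, which is unmarked.

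Hence no marked block is an ancestor of another, and the paths to the marks separate exactly at the $k-1$ forks of $\omega'$. Keeping only these forks and the marks gives a signed binary tree. By the definition of the code, its code is obtained from $W$ by keeping only the slots of these forks, so this tree is $t(\omega')$. By Observation~\ref{obs:separate}, its permutation is the pattern of the marks.
\end{proof}

\subsection{The exchange, and conclusion of the proof of Theorem~\ref{thm:branching}}\label{ssec:exchange}
Condition on the marks, so that the pair $(W,\omega)$ is uniform. On $G$, exchange in $W$ the $l$-th letter of $\omega'$ with the $l$-th letter of $\omega$, for each $l\le2k-2$. Call the new word $W'$, and consider the map
\[
(W,\omega)\longmapsto(W',\omega').
\]

The letters of $\omega$ lay outside $H$, and their owners owned no letter of $H$. So the first $|H|$ letters of $W'$ are those of $H$ with the subword $\omega'$ replaced by $\omega$. They contain exactly $k-1$ repeats, one for each fork of $\omega$. The last of these repeats is in position $|H|$, where the last letter of $\omega'$ was. No block owns three of these letters. The marked blocks and the owners of the forks of $\omega'$ are distinct and own none of them.

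Thus $(W',\omega')$ also satisfies $G$, and the subword extracted from $W'$ is $\omega$. Applying the map again restores $(W,\omega)$, so the map is an involution of $G$. It preserves the uniform measure and swaps $\omega$ with $\omega'$. Therefore
\[
\PP(G,\ \omega'=\xi)=\PP(G,\ \omega=\xi)\qquad\text{for all }\xi\in\Omega .
\]
By Lemmas~\ref{lem:good} and~\ref{lem:pattern}, the law of the pattern of the marks is within $o(1)$ of the law of $\perm(t(\omega))$. By Lemma~\ref{lem:uniform}, it converges to the law of $\perm(\bm t_k)$. Theorem~\ref{thm:criterion} concludes the proof.\qed

\appendix
\section{A random walk estimate}\label{sec:walk}

The following bound is a weak consequence of the classical local limit theorem. It has a short direct proof by Poissonization, which covers periodic and degenerate walks as well.

\begin{lemma}\label{lem:walk}
Let $(S_N)$ be a random walk on $\ZZ^2$ started at $0$. Suppose that its step $X$ has a finite second moment and mean $(0,\gamma)$, with $\gamma>0$. Let $\Lambda$ be the group generated by the support of $X$. Then there is a constant $C$ such that
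\[
\sum_{N\ge0}\PP\big(S_N=(0,m)\big)\ge m^{-C}\qquad\text{for all large $m$ with }(0,m)\in\Lambda .
\]
\end{lemma}

\begin{proof}
For $x$ in the support of $X$, let $N_x$ be independent Poisson variables with means $\frac m\gamma\PP(X=x)$. Then $S=\sum_xN_x\,x$ has mean $(0,m)$, and it is distributed as the walk at an independent Poisson time. So it suffices to bound $\PP(S=(0,m))$ from below.

Fix a finite subset $F$ of the support that generates $\Lambda$. By expanding in a basis of $\Lambda$, every $\xi\in\Lambda$ is an integer combination of $F$ with coefficients $O(\|\xi\|)$.

By Chebyshev's inequality, with probability at least $1/2$ the sum $S'=\sum_{x\notin F}N_x\,x$ is within $O(\sqrt m)$ of its mean. On this event,
\[
(0,m)-S'-\sum_{x\in F}\lfloor\EE N_x\rfloor\,x
\]
belongs to $\Lambda$ and has norm $O(\sqrt m)$. So there are integers $n_x=\EE N_x+O(\sqrt m)$, for $x\in F$, which depend only on $S'$ and satisfy $S'+\sum_{x\in F}n_x\,x=(0,m)$.

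By Stirling's formula, the Poisson law of $N_x$ gives $n_x$ a mass at least $\delta m^{-1/2}$, for a constant $\delta>0$. The variables $(N_x)_{x\in F}$ are independent of each other and of $S'$. Hence $\PP(S=(0,m))\ge\frac12(\delta m^{-1/2})^{|F|}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABST} L.~Addario-Berry, P.~Beltran, B.~Stufler and P.~Th\'evenin, \emph{Scaling limits of multitype Bienaym\'e trees}, arXiv:2507.23241.

\bibitem{ADMM} L.~Addario-Berry, S.~Donderwinkel, M.~Maazoun and J.~B.~Martin, \emph{The Foata--Fuchs proof of Cayley's formula, and its probabilistic uses}, arXiv:2107.09726.

\bibitem{AA} M.~H.~Albert and M.~D.~Atkinson, \emph{Simple permutations and pattern restricted permutations}, Discrete Math. 300 (2005), 1--15.

\bibitem{Aldous} D.~Aldous, \emph{The continuum random tree I}, Ann. Probab. 19 (1991), 1--28.

\bibitem{Universal} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot, \emph{Universal limits of substitution-closed permutation classes}, J. Eur. Math. Soc. 22 (2020), 3565--3639.

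\bibitem{Dichotomy} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot, \emph{Scaling limits of permutation classes with a finite specification: a dichotomy}, Adv. Math. 405 (2022), 108513; arXiv:1903.07522.

\bibitem{Separable} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin and A.~Pierrot, \emph{The Brownian limit of separable permutations}, Ann. Probab. 46 (2018), 2134--2189.

\bibitem{BBPPR} F.~Bassino, M.~Bouvel, A.~Pierrot, C.~Pivoteau and D.~Rossin, \emph{An algorithm computing combinatorial specifications of permutation classes}, Discrete Appl. Math. 224 (2017), 16--44.

\bibitem{BR} A.~Blanc-Renaudie, \emph{Limit of trees with fixed degree sequence}, arXiv:2110.03378.

\bibitem{Decorated} J.~Borga, M.~Bouvel, V.~F\'eray and B.~Stufler, \emph{A decorated tree approach to random permutations in substitution-closed classes}, Electron. J. Probab. 25 (2020), no.~67.

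\bibitem{Survey} J.~Borga, V.~F\'eray and P.~Winkler, \emph{Permutons}, arXiv:2611.12104.

\bibitem{BM} N.~Broutin and J.-F.~Marckert, \emph{Asymptotics of trees with a prescribed degree sequence and applications}, Random Structures Algorithms 44 (2014), 290--316.

\bibitem{CP} M.~Camarri and J.~Pitman, \emph{Limit distributions and random trees derived from the birthday problem with unequal probabilities}, Electron. J. Probab. 5 (2000), no.~2.

\bibitem{FF} D.~Foata and A.~Fuchs, \emph{R\'earrangements de fonctions et d\'enombrement}, J. Combin. Theory 8 (1970), 361--375.

\bibitem{HKMRS} C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and R.~M.~Sampaio, \emph{Limits of permutation sequences}, J. Combin. Theory Ser. B 103 (2013), 93--113.

\bibitem{Maazoun} M.~Maazoun, \emph{On the Brownian separable permuton}, Combin. Probab. Comput. 29 (2020), 241--266.

\bibitem{Miermont} G.~Miermont, \emph{Invariance principles for spatial multitype Galton--Watson trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008), 1128--1161.

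\bibitem{Seneta} E.~Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\bibitem{Sportiello} A.~Sportiello, \emph{Boltzmann sampling of irreducible context-free structures in linear time}, arXiv:2105.12881.

\end{thebibliography}

\end{document}
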